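\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal{C}}

\title[The transversal game and extremal graphs]{A sharp bound for the transversal game and new extremal graphs in the domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{transversal game}, Dominator and Staller take turns choosing vertices of a hypergraph, each of which must hit a new edge, until all edges are hit. Dominator wants few moves to be made and Staller wants many. The domination game and the total domination game on graphs are special cases. We prove that on any hypergraph Dominator can finish within $n/2+f/2+i/4$ moves, where $n$ counts the vertices, $f$ counts the vertices that form an edge on their own, and $i$ counts the larger edges that contain no vertex of degree one. This bound is sharp, and it implies the $3/4$-theorem for the total domination game, answering for that game a question of Versteegen. We also answer his two questions about the $3/5$-theorem for the domination game by constructing arbitrarily large connected extremal graphs outside the known family, which remain extremal under disjoint unions.
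\end{abstract}

\maketitle

\section{Introduction}

For a hypergraph $H$, the \emph{game transversal number} $\tau_g(H)$ is the length of the transversal game on $H$ under optimal play when Dominator begins. If Staller begins, we write $\tau_g'(H)$. When the edges of $H$ are the closed neighborhoods of a graph $G$, this is the domination game of Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}, whose length is denoted by $\gamma_g(G)$. Open neighborhoods give the total domination game of Henning, Klav\v{z}ar and Rall \cite{HKR1}, whose length is denoted by $\gamma_{tg}(G)$.

For each of these two games, the central problem was to find the best bound in terms of the order of the graph. Kinnersley, West and Zamani \cite{KWZ} conjectured the answer for the domination game, and Versteegen \cite{V} proved it.

\begin{theorem}[\cite{V}]\label{thm:35}
Every graph $G$ on $n$ vertices without isolated vertices satisfies $\gamma_g(G)\leq 3n/5$.
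\end{theorem}

For the total domination game, the bounds $4n/5$ of Henning, Klav\v{z}ar and Rall \cite{HKR2} and $11n/14$ of Bujt\'as \cite{B2} were followed by the sharp result of Portier and Versteegen.

\begin{theorem}[\cite{PV}]\label{thm:34}
Every graph $G$ on $n$ vertices without isolated vertices or edges satisfies $\gamma_{tg}(G)\leq 3n/4$.
\end{theorem}

Both proofs use strategies with many phases that are tailored to the game at hand. The general bounds for the transversal game, due to Bujt\'as, Henning and Tuza \cite{BHT1,BHT2}, imply neither theorem. The most widely applicable of them states that $\tau_g(H)\leq 4(n+m)/11$ if $H$ has $n$ vertices and $m$ edges, all of size at least two, and is not a four-cycle. The condition on the edge sizes excludes the total domination game on any graph with a leaf.

Versteegen \cite{V} left three questions open. The first two concern a family $\C$ of graphs that attain the bound in Theorem \ref{thm:35}. It extends a family of trees due to Henning and L\"owenstein \cite{HL}, and we recall its definition in Section \ref{sec:wings}. We write $kG$ for the disjoint union of $k$ copies of $G$.

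\begin{question}\label{q:copies}
Is there a graph $G\notin\C$ on $n\geq 1$ vertices such that $\gamma_g(kG)=3kn/5$ for all $k$?
\end{question}

\begin{question}\label{q:connected}
Are there arbitrarily large connected graphs $G\notin\C$ with $\gamma_g(G)=3|V(G)|/5$?
\end{question}

\begin{question}\label{q:common}
Does Theorem \ref{thm:35} or Theorem \ref{thm:34} follow from a general theorem about the transversal game?
\end{question}

In this paper, we prove a sharp bound that holds for all hypergraphs. Call a vertex $v$ \emph{forced} if $\{v\}$ is an edge, and call an edge \emph{inner} if it has size at least two and contains no vertex of degree one.

\begin{theorem}\label{thm:main}
If $H$ is a hypergraph with $n$ vertices, $f$ forced vertices and $i$ inner edges, then
\[
\tau_g(H)\leq \frac{2n+2f+i}{4}\qquad\text{and}\qquad \tau_g'(H)\leq \frac{2n+2f+i+2}{4}.
\]
\end{theorem}

The proof takes about a page, and Dominator's strategy consists of a single greedy rule. By counting forced vertices and inner edges, we obtain Theorem \ref{thm:34} in the following form, where a \emph{parent} is a neighbor of a leaf.

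\begin{corollary}\label{cor:total}
Let $G$ be a graph without isolated vertices or edges that has $n$ vertices, $\ell$ leaves and $s$ parents. Then $\gamma_{tg}(G)\leq (3n-\ell+s)/4\leq 3n/4$.
\end{corollary}

Our second result answers Questions \ref{q:copies} and \ref{q:connected} in the affirmative.

\begin{theorem}\label{thm:extremal}
For every $n\geq 10$ divisible by $5$, there is a connected graph $G\notin\C$ on $n$ vertices such that $\gamma_g(kG)=3kn/5$ for all $k\geq 1$.
\end{theorem}

These results fall short of a complete picture in two respects. We answer Question \ref{q:common} only for Theorem \ref{thm:34}, and we do not determine all extremal graphs for Theorem \ref{thm:35}. We return to both points in our concluding remarks.

\section{Preliminaries}

\subsection{Terminology}
Hypergraphs are finite and have non-empty edges. Edges may be repeated, and they are always counted with multiplicity. We write D for Dominator and S for Staller.

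An edge is \emph{hit} once one of its vertices has been played. During the transversal game, the \emph{degree} of a vertex is the number of edges that contain it and have not yet been hit. A vertex is \emph{playable} if its degree is positive, and it is a \emph{tip} if its degree is one. Note that a tip remains a tip until its edge is hit, at which point it becomes unplayable. We reserve the word \emph{leaf} for vertices of degree one in a graph.

\subsection{Reductions}
We first deduce the corollary.

\begin{proof}[Proof of Corollary \ref{cor:total} from Theorem \ref{thm:main}]
Let $H$ have the vertex set $V(G)$ and one edge $N(y)$ for each $y\in V(G)$, so that $\gamma_{tg}(G)=\tau_g(H)$. Each vertex has the same degree in $H$ as in $G$. The forced vertices of $H$ are the parents of $G$, and the edge $N(y)$ is inner if and only if $y$ is neither a leaf nor a parent. As $G$ has no isolated edge, no vertex is both. Hence $f=s$ and $i=n-\ell-s$, which gives $2n+2f+i=3n-\ell+s$. Finally, $s\leq\ell$.
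\end{proof}

In the proof of Theorem \ref{thm:main}, we may assume that no edge of size one is repeated. Indeed, deleting surplus copies of such an edge changes neither the game nor $n$ and $f$. It does not change $i$ either, because a forced vertex that lies in a larger edge still has degree at least two.

\section{Core elements of the proofs}

\subsection{Colors, points and heat}
We use the discharging method of Bujt\'as \cite{B1}, in which a position is worth a number of points and one shows that this number decreases quickly. Every playable vertex is worth 2 points, and every other vertex is worth none. Each edge has one of the following colors.

\begin{itemize}
\item Yellow (2 points): it has not been hit and has size one.
\item White (1 point): it has not been hit, has size at least two and contains no tip.
\item Blue (0 points): it has not been hit, has size at least two and contains a tip.
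\item Red (0 points): it has been hit.
\end{itemize}

Apart from edges becoming red, the only possible change of color is from white to blue. Thus, no vertex or edge ever gains points. We say that a move \emph{earns} the amount by which it lowers the total. The total is at most $2n+2f+i$ at the start of the game and zero at the end, so D wants the moves to earn 4 points on average.

Counting hit edges together with unplayable vertices goes back to \cite{BHT1}, and vertices with a single remaining edge are also tracked in \cite{PV}. What lets us do without phases is the following quantity. For a vertex $v$ of degree at least two that lies in $a$ white edges and in $b$ edges that are yellow or blue, let
\[
h(v)=2+a+2b.
\]
Since $a+b\geq 2$, we have $h(v)\geq 4$. The \emph{heat} of a position is the largest value of $h(v)$, or 4 if there is no vertex of degree at least two.

The heat measures how much D can earn, and it also limits how little S can earn. A move by D may raise the heat and so give S a cheaper reply, but it can do so only by turning white edges blue. The points released by these edges make up for the difference.

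\subsection{Wings and fans}\label{sec:wings}
A \emph{wing} (called a $2$-wing in \cite{HL}) is a rooted tree that can be obtained as follows. Start with a path on five vertices, rooted at its center. Then, any number of times, choose a parent, delete its leaf, and give it three new children with one leaf each. The vertices that are neither leaves nor parents are called \emph{joints}. The root is a joint with two children, and every other joint has three children. By induction, a wing with $j$ joints has $2j$ parents and $2j$ leaves.

The family $\C$ consists of the disjoint unions of wings with arbitrary edges added between the roots. In a graph from $\C$, every parent has degree two.

Consider such a graph and one of its wings, with root $r$. Suppose that one child $p$ of $r$ is a parent and that the other child $z_1$ is a joint. Choose a path $z_1z_2\ldots z_d$ in which each $z_{k+1}$ is a child of $z_k$ and no vertex is a leaf. To \emph{add a fan} to the wing is to join $p$ to an arbitrary subset of $\{z_2,\ldots,z_d\}$, subject to one restriction.

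\begin{enumerate}[label=\textbf{(F)}]
\item\label{axiom:fan} The vertex $p$ may be joined to $z_2$ only if $r$ has no neighbor outside its wing.
\end{enumerate}

We call $p$ the \emph{handle} of the fan. Let $\C^*$ be the family of graphs obtained from graphs in $\C$ by adding at most one fan to each wing. The words child, ancestor and descendant will always refer to the underlying wings. We will prove the following.

\begin{proposition}\label{prop:fans}
Every $G\in\C^*$ satisfies $\gamma_g(G)=3|V(G)|/5$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:extremal} from Proposition \ref{prop:fans}]
Take a wing on $n$ vertices in which exactly one child $p$ of the root is a parent. Let $G$ be obtained by joining $p$ to a child of the other child of the root. Then $G$ is connected, and $kG\in\C^*$ for all $k$. Since the parent $p$ has degree three, $G\notin\C$.
\end{proof}

Staller's aim on a graph from $\C^*$ is to have every joint played. She achieves this by keeping two entirely undominated subtrees below each unplayed joint. A move by D spoils such subtrees only along one path from the root, and this endangers at most one joint. A fan does no harm because its edges also lead to a single path.

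\section{The strategies in detail}

\subsection*{Dominator's strategy}
We need one lemma for each player.

\begin{lemma}\label{lemma:D}
Suppose that a vertex $v$ of degree at least two is played, and that this turns $t$ white edges blue. Then the move earns at least $h(v)+t$ points and raises the heat by at most $t$.
\end{lemma}

\begin{proof}
The vertex $v$ becomes unplayable, which earns 2 points. Each white edge containing $v$ earns 1 point, and a yellow edge containing $v$ earns 2. Each blue edge containing $v$ has a tip, which is different from $v$ and becomes unplayable. This earns 2 points per blue edge, since different edges have different tips. So far we have counted $h(v)$ points. The $t$ edges that turn blue do not contain $v$ and earn one further point each.

Now let $w$ be a vertex that has degree at least two after the move. It had degree at least two before, each of its non-red edges was non-red before, and at most $t$ of these edges have changed from white to blue. Hence $h(w)$ has increased by at most $t$. If there is no such $w$, the heat is 4 and has not increased.
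\end{proof}

\begin{lemma}\label{lemma:S}
In a position of heat $h$, every legal move earns at least $\max\{2,8-h\}$ points.
\end{lemma}

\begin{proof}
Let $v$ be the vertex that is played. It becomes unplayable, so the move earns at least 2 points, and we may assume that $h\in\{4,5\}$.

If $v$ has degree at least two, the move earns at least 4 points by Lemma \ref{lemma:D}. Otherwise, $v$ is a tip of some edge $e$. If $e$ is yellow or has a second tip, the move again earns at least 4 points. As $8-h\leq 4$, we are done in these cases.

In the remaining case, $e$ is blue and contains a vertex $w$ of degree at least two. Then $h(w)\geq 2+1+2=5$. It follows that $h=h(w)=5$ and that $w$ lies in exactly one other non-red edge $e'$, which is white. The tip $v$ does not lie in $e'$. Therefore, the move makes $w$ a tip of $e'$ and turns $e'$ blue, so it earns at least $2+1=8-h$ points.
\end{proof}

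\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that D is to move in a position of heat $h$.

If there is a vertex of degree at least two, D plays such a vertex $v$ with $h(v)=h$. Let $t$ be the number of edges that turn blue. By Lemma \ref{lemma:D}, the move earns at least $h+t\geq 4$ points and leaves a position of heat at most $h+t$. By Lemma \ref{lemma:S}, any reply by S earns at least $8-h-t$ points.

If there is no vertex of degree at least two, D makes any legal move. The heat is 4 before and after this move, so by Lemma \ref{lemma:S} the move and any reply earn at least 4 points each.

In both cases, Dominator's move earns at least 4 points, and together with Staller's reply, if there is one, it earns at least 8. Hence, if D starts and the game lasts $T$ moves, then $4T\leq 2n+2f+i$. If S starts and $T\geq 1$, her first move earns at least 2 points, and we obtain $2+4(T-1)\leq 2n+2f+i$.
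\end{proof}

\subsection*{Staller's strategy}
We now consider the domination game on a graph $G\in\C^*$. A vertex is \emph{fresh} if it is not a root and neither it nor any of its descendants is dominated. Every descendant of a fresh vertex is fresh, and a vertex that has ceased to be fresh never becomes fresh again. We call a position \emph{secure} if every unplayed joint has at least two fresh children. The initial position is secure.

For a vertex $x$ in a wing with root $r$, we define a path $Z(x)$ in that wing. If $x$ is the handle of a fan, then $Z(x)=rz_1\ldots z_d$. Otherwise, $Z(x)$ is the path from $r$ to $x$.

\begin{observation}\label{obs:path}
If a vertex ceases to be fresh when $x$ is played, then it is a child of $x$, a vertex of $Z(x)$, or the handle in the wing of $x$.
\end{observation}

\begin{proof}
Outside its own wing, $x$ dominates only roots, and this does not affect freshness. Every vertex that $x$ dominates inside its own wing is of one of the three listed kinds, and so are all ancestors of such a vertex.
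\end{proof}

\begin{observation}\label{obs:harmless}
Let $v$ be a joint that is not fresh, and suppose that $v$ is a root or that the root of its wing has been played. If $v$ is played, then no other joint loses a fresh child.
\end{observation}

\begin{proof}
No vertex of $Z(v)$ is fresh. If the wing has a handle, then the handle is a child of $v$ or is already dominated. By Observation \ref{obs:path}, only children of $v$ cease to be fresh.
\end{proof}

\begin{observation}\label{obs:waiting}
If S is to move in a secure position and the game is not over, then she can move to a secure position.
\end{observation}

\begin{proof}
If all joints have been played, any move will do. Otherwise, S plays an unplayed joint all of whose ancestors have been played. This is legal because the joint has a fresh child. The joint is a root or is already dominated, so it is not fresh, and Observation \ref{obs:harmless} applies.
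\end{proof}

\begin{lemma}\label{lemma:reply}
Suppose that D moves in a secure position. Then the resulting position is secure, or S has a legal reply that makes it secure.
\end{lemma}

\begin{proof}
Let $x$ be the vertex that D plays and let $r$ be the root of its wing. By Observation \ref{obs:path}, we need only consider this wing. If $x=r$, the position remains secure by Observation \ref{obs:harmless}, so we assume that $x\neq r$.

\emph{Case 1. The root $r$ has not been played.} Both children of $r$ were fresh before Dominator's move, so no vertex of the wing other than possibly $r$ was dominated. We let S play $r$.

To see that this is legal, suppose that $x$ dominates both children of $r$. This can only happen if the wing has a fan and $x=z_2$ is joined to the handle. But then $r$ has no neighbor outside its wing by \ref{axiom:fan}, and $r$ itself is still undominated.

After both moves, Observation \ref{obs:path} shows that every vertex of the wing that is not fresh is a child of $r$, a child of $x$, or a vertex of $Z(x)$. An unplayed joint of the wing is different from $r$ and $x$. It therefore has three children, of which only one can lie on $Z(x)$, and the others are fresh.

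\emph{Case 2. The root $r$ has been played.} The handle, if there is one, was already dominated. By Observation \ref{obs:path}, an unplayed joint can lose a fresh child only if this child lies on $Z(x)$. In particular, it loses at most one.

Suppose that an unplayed joint $v$ is left with fewer than two fresh children. Then exactly two of its three children were fresh before the move, and exactly one is fresh now. It follows that before the move, $v$ was not fresh while its successor on $Z(x)$ was. Since descendants of fresh vertices are fresh, at most one vertex of $Z(x)$ had this property. Thus, $v$ is the only unplayed joint with fewer than two fresh children.

We let S play $v$, which is legal because $v$ has a fresh child. By Observation \ref{obs:harmless}, the resulting position is secure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fans}]
Let $n=|V(G)|$. By Observation \ref{obs:waiting} and Lemma \ref{lemma:reply}, S can play so that the position is secure after each of her moves, and so that she has a legal move whenever D leaves a position that is not secure. The game therefore ends in a secure position. No vertex is fresh at that point, so all $n/5$ joints have been played.

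In addition, each of the $2n/5$ leaves has to be dominated by itself or by its parent. These pairs are disjoint and contain no joint. Hence $\gamma_g(G)\geq 3n/5$, and Theorem \ref{thm:35} gives equality.
\end{proof}

\section{Concluding remarks}

\subsection{The complexity of finding the next move}
The degrees, the colors and the values $h(v)$ can be computed in three passes over the incidences of $H$. Thus, each move in the proof of Theorem \ref{thm:main} can be found in time linear in the size of $H$. The move depends only on the current position.

\subsection{Extremal examples}
The first bound in Theorem \ref{thm:main} is attained by the three hypergraphs with edge sets
\[
\bigl\{\{a\}\bigr\},\qquad \bigl\{\{a,b\}\bigr\}\qquad\text{and}\qquad \bigl\{\{a\},\{a,c\},\{c,b\},\{b\}\bigr\},
\]
on which the game lasts 1, 1 and 3 moves, respectively. It is also attained by all their disjoint unions. Indeed, S answers a first move at $a$ or $b$ in a copy of the third hypergraph by playing $c$ in that copy, and otherwise plays any unplayed copy of $c$ as long as there is one. Hence none of the three coefficients can be lowered while the other two are kept, even if an additive constant is allowed.

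The family $\C^*$ contains connected graphs outside $\C$ whose only cycle is arbitrarily long: take a single wing and join the handle to $z_d$ alone. It also contains connected graphs on $n$ vertices with $n/15$ parents of degree three, obtained from wings on 15 vertices whose handles are joined to $z_3$. We do not claim that $\C^*$ is complete. All of its members arise from $\C$ by adding edges, which suggests the following replacement for Question \ref{q:copies}.

\begin{question}
Let $G$ be a graph on $n$ vertices without isolated vertices such that $\gamma_g(kG)=3kn/5$ for all $k$. Must $G$ have a spanning subgraph in $\C$?
\end{question}

\subsection{The remaining part of Question \ref{q:common}}
If $G$ has no isolated vertices, then its closed neighborhoods are all inner edges and no vertex is forced. For the domination game, Theorem \ref{thm:main} therefore gives only $3n/4$. One reason is that a leaf of $G$ lies in two closed neighborhoods and so is not recognized as a tip. It would be interesting to know whether points and heat can be defined so as to take account of vertices all of whose edges contain a common second vertex, and whether this leads to a bound for hypergraphs that implies Theorem \ref{thm:35} as well.

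\end{document}
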